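\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ep}{\epsilon}
\newcommand{\dt}{\delta}
\newcommand{\lam}{\lambda}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hull}[1]{\overline{\conv(\uu(#1))}}

\begin{document}
\title{Convex hulls of unitary orbits of normal elements\\ in arbitrary unital $C^*$-algebras}
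\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $A$ be any unital $C^*$-algebra and let $x,y$ be normal elements of $A$, or tuples of commuting normal elements. We give an exact tracial formula for the distance from $x$ to the convex hull of the unitary orbit of $y$. The distance is zero if and only if $\tau(f(x))\le\tau(f(y))$ for all lower semicontinuous traces $\tau$ and all nonnegative convex functions $f$. Consequently the description by completely positive maps, obtained by Hu and Lin for tracial rank zero, holds in every unital simple $C^*$-algebra. It fails if either element is allowed to be non-normal. For normal elements in a large class of simple $C^*$-algebras, averages of $N$ conjugates attain the distance up to $14\|y\|/N$, and the order $1/N$ is optimal.
\end{abstract}

\section{Introduction}

Let $x$ and $y$ be normal matrices of the same size. By Birkhoff's theorem, $x$ is a convex combination of unitary conjugates of $y$ exactly when a doubly stochastic matrix carries the eigenvalues of $y$ to those of $x$. An equivalent condition is that ${\rm Tr}\,f(x)\le{\rm Tr}\,f(y)$ for every convex function $f$ on the plane. For the counterparts in von Neumann algebras, see \cite{HN} for self-adjoint elements, and \cite{Hi,AM} for normal elements and commuting tuples in II$_1$ factors.

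In $C^*$-algebras the self-adjoint case is understood. Following the work on real rank zero in \cite{Sk,NS}, Ng, Robert and Skoufranis \cite{NRS} obtained a tracial description, and a distance formula, in every unital $C^*$-algebra. Their proof lists spectral values in decreasing order, which cannot be done in the plane. The results known to us for normal elements place strong restrictions on the algebra. Hu and Lin \cite{HL} treated unital separable simple $C^*$-algebras of tracial rank zero. They proved that $x\in\hull{y}$ if and only if $x$ is a limit of images of $y$ under unital completely positive maps which asymptotically preserve the tracial states. When the trace is unique they also gave a description by spectral measures. Mootoo and Skoufranis \cite{MS} treated commuting tuples in subhomogeneous $C^*$-algebras.

Here we remove all restrictions on the algebra. For normal elements $x,y$ of a unital $C^*$-algebra we prove (see \ref{main} below) that
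\[
\dist(x,\conv(\uu(y)))=\min\{r\ge0:\ \tau(f_r(x))\le\tau(f(y))\text{ for all }\tau\text{ and }f\}.
\]
In this formula $\tau$ runs over the lower semicontinuous traces, $f$ runs over the nonnegative convex functions, and $f_r(t)=\min_{|s-t|\le r}f(s)$. The same formula holds for commuting tuples. It follows that the criterion of Hu and Lin is valid in every unital simple $C^*$-algebra, and that spectral measures describe the hull however many tracial states there are (see \ref{simple}). Without simplicity, unbounded traces are needed (see \ref{compacts}). Normality cannot be dropped for either element, even in a UHF algebra (see \ref{nonnormal}).

One may also ask how many conjugates are required. For self-adjoint elements in certain simple algebras of real rank zero, Ng and Skoufranis \cite{NS} reached an error $O(1/n)$ with $O(2^{n^3/3})$ conjugates. A non-explicit bound for self-adjoint elements, assuming strict comparison, is given in \cite{NRS}, together with a simple $C^*$-algebra in which no bound exists. We extend the non-explicit bound to commuting tuples (see \ref{transfer}). We then show that $N$ conjugates give an error of at most $14\|y\|/N$ for normal elements in infinite dimensional unital separable simple $C^*$-algebras which have tracial rank zero, or are exact and $\mathcal Z$-stable. The order $1/N$ is optimal (see \ref{rate} and \ref{classes}). We do not know whether this rate holds in all algebras with strict comparison.

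As in \cite{NRS}, the main theorem is reduced to the second dual by the Hahn--Banach and Kaplansky theorems. There we replace the ordering of spectral values by a transport problem in which masses may be infinite, and we realize its solutions by contractions rather than unitaries.

\section{Notations}

Throughout, $A$ is a unital $C^*$-algebra, $d\ge1$ is an integer, and $0\cdot\infty=0$.

(1) We give $\C^d$ the maximum norm $|\cdot|$, and $A^d$ the norm $\|a\|=\max_k\|a_k\|$. Linear maps and multiplication by elements of $A$ act on tuples coordinatewise. For $\lam\in\C^d$ and $b\in A$, $\lam b=(\lam_1b,\dots,\lam_db)$.

(2) A \emph{normal tuple} is a $d$-tuple $x$ of commuting normal elements. Its joint spectrum is $\spec(x)\subset\C^d$. For $d=1$ this is just a normal element.

(3) $U(A)$ is the unitary group, $\uu(y)=\{u^*yu:u\in U(A)\}$, and
\[
D(x,y)=\dist(x,\conv(\uu(y))),\qquad
D_N(x,y)=\inf_{u_1,\dots,u_N\in U(A)}\Big\|x-\frac1N\sum_{k=1}^Nu_k^*yu_k\Big\|.
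\]

(4) $T(A)$ is the simplex of tracial states. For $\tau\in T(A)$ and a normal tuple $x$, $\mu_{\tau,x}$ is the probability measure on $\spec(x)$ induced by $\tau$.

(5) $\widetilde T(A)$ is the set of additive, positively homogeneous, lower semicontinuous maps $\tau:A_+\to[0,\infty]$ with $\tau(a^*a)=\tau(aa^*)$ for all $a\in A$. It contains the trace $\tau_\infty$ which is infinite on all nonzero positive elements. The positive elements of finite trace span an ideal. Hence, if $A$ is simple, $\widetilde T(A)$ consists of $\tau_\infty$ and the nonnegative multiples of tracial states, together with $0$.

(6) $\cf$ is the set of convex functions $f:\C^d\to[0,\infty)$. For $r\ge0$ put $f_r(t)=\min\{f(s):|s-t|\le r\}$. Then $f_r\in\cf$, $(f_r)_s=f_{r+s}$, and $f_s\to f_r$ uniformly on compact sets as $s\to r$.

(7) For normal tuples, $x\prec_ry$ means that $\tau(f_r(x))\le\tau(f(y))$ for all $\tau\in\widetilde T(A)$ and $f\in\cf$. Since traces can be pulled back, this relation is preserved by unital $*$-homomorphisms.

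(8) $\Delta_n$ is the set of probability vectors in $\R^n$. For $a\in\Delta_n$ and $\xi_1,\dots,\xi_n\in\C^d$ we write $a\cdot\xi=\sum_ja_j\xi_j$.

(9) A positive map $\Theta$ on a unital commutative $C^*$-algebra is completely positive, so $\|\Theta\|=\|\Theta(1)\|$. In particular $\|\sum_j\xi_jb_j\|\le\max_j|\xi_j|\,\|\sum_jb_j\|$ for $b_j\in A_+$.

\section{Preliminaries}

We begin with a form of Jensen's inequality.

\begin{lemma}\label{jensen}
Let $x,y$ be normal tuples and let $\Phi:C^*(1,y)\to A$ be a unital positive map with $\|\Phi(y)-x\|\le r$. Then $\tau(f_r(x))\le\tau(\Phi(f(y)))$ for all $\tau\in\widetilde T(A)$ and $f\in\cf$.
\end{lemma}

\begin{proof}
Put $b=\Phi(f(y))$. For a state $\varphi$ of $A$, $\varphi\circ\Phi$ is a probability measure on $\spec(y)$ whose barycentre $\varphi(\Phi(y))$ is within $r$ of $\varphi(x)$. Therefore
\begin{equation}\label{states}
\varphi(b)\ge f(\varphi(\Phi(y)))\ge f_r(\varphi(x)).
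\end{equation}
Let $\ep>0$. Choose $h_1,\dots,h_m\in C^*(1,x)_+$ with $\sum_ih_i^2=1$ such that $h_i$, as a function on $\spec(x)$, is supported in a closed ball $B_i$ on which $f_r$ varies by at most $\ep$. Put $c_i=\min_{B_i}f_r\ge0$. If $\varphi(h_i^2)>0$, the state $\varphi(h_i\,\cdot\,h_i)/\varphi(h_i^2)$ sends $x$ into $B_i$. By \eqref{states}, $\varphi(h_ibh_i)\ge c_i\varphi(h_i^2)$ for every state $\varphi$, that is, $h_ibh_i\ge c_ih_i^2$. Since $\sum_ic_ih_i^2\ge(f_r(x)-\ep)_+$,
\[
\tau((f_r(x)-\ep)_+)\le\sum_i\tau(h_ibh_i)=\sum_i\tau(b^{1/2}h_i^2b^{1/2})=\tau(b).
\]
Let $\ep\to0$ and use lower semicontinuity.
\end{proof}

\begin{corollary}\label{perturb}
Let $x,y,x',y'$ be normal tuples with $x\prec_ry$, $\|x-x'\|\le\dt$ and $\|y-y'\|\le\dt$. Then $x'\prec_{r+2\dt}y'$.
\end{corollary}

\begin{proof}
Lemma \ref{jensen}, applied to inclusion maps, gives $x'\prec_\dt x$ and $y\prec_\dt y'$. So $\tau(f_{r+2\dt}(x'))\le\tau(f_{r+\dt}(x))\le\tau(f_\dt(y))\le\tau(f(y'))$.
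\end{proof}

For finite masses and $r=0$, the next lemma is the classical description of the convex order by martingale couplings (see \cite{St}).

\begin{lemma}\label{transport}
Let $\lam_1,\dots,\lam_m,\xi_1,\dots,\xi_n\in\C^d$, let $\alpha_i,\beta_j\in(0,\infty]$, and let $r\ge0$. Suppose that
\[
\sum_i\alpha_if_r(\lam_i)\le\sum_j\beta_jf(\xi_j)\quad\text{for all }f\in\cf.
\]
Then there are $a_i=(a_{i1},\dots,a_{in})\in\Delta_n$ such that
\[
|a_i\cdot\xi-\lam_i|\le r\quad(1\le i\le m),\qquad\sum_i\alpha_ia_{ij}\le\beta_j\quad(1\le j\le n).
\]
\end{lemma}

\begin{proof}
Put $J=\{j:\beta_j<\infty\}$ and $K_i=\{a\in\Delta_n:|a\cdot\xi-\lam_i|\le r\}$. For $b\in[0,\infty)^n$ vanishing off $J$, let $\kappa_i(b)=\min_{a\in K_i}\langle a,b\rangle$, with value $\infty$ if $K_i$ is empty. For $L>0$ define
\[
f(t)=\min_{a\in\Delta_n}\big(\langle a,b\rangle+L|t-a\cdot\xi|\big).
\]
Then $f\in\cf$ and $f(\xi_j)\le b_j$. Moreover
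\[
f_r(\lam_i)=\min_{a\in\Delta_n}\big(\langle a,b\rangle+L(|\lam_i-a\cdot\xi|-r)_+\big),
\]
and by compactness this increases to $\kappa_i(b)$ as $L\to\infty$. The hypothesis therefore gives
\begin{equation}\label{dual}
\sum_i\alpha_i\kappa_i(b)\le\sum_{j\in J}\beta_jb_j<\infty.
\end{equation}
In particular every $K_i$ is nonempty. If $\alpha_i=\infty$, take for $b$ the indicator function of $J$ to find $a_i\in K_i$ vanishing on $J$.

It remains to show that the compact convex set
\[
\Big\{\Big(\sum_{i:\,\alpha_i<\infty}\alpha_ia_{ij}\Big)_{j\in J}:\ a_i\in K_i\Big\}
\]
meets $\{s\in\R^J:s_j\le\beta_j\text{ for all }j\}$. If it did not, strict separation would give a vector $b$, necessarily nonnegative, with $\sum_{\alpha_i<\infty}\alpha_i\kappa_i(b)>\sum_{j\in J}\beta_jb_j$. This contradicts \eqref{dual}.
\end{proof}

The following identity lets us work with contractions. For a related use of convex combinations of unitaries to replace partial isometries, see \cite{vL}.

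\begin{lemma}\label{contractions}
{\rm(1)} If $v=\sum_lt_lu_l$ is a convex combination of unitaries, then the map $a\mapsto\sum_lt_lu_l^*au_l-v^*av$ is completely positive.

{\rm(2)} If each of $v_1,\dots,v_N$ is a norm limit of midpoints of two unitaries, then for all $x,y\in A^d$,
\[
D_{2N}(x,y)\le\Big\|x-\frac1N\sum_kv_k^*yv_k\Big\|+\|y\|\,\Big\|1-\frac1N\sum_kv_k^*v_k\Big\|.
\]
If $A$ has stable rank one, this applies to all contractions $v_k$.
\end{lemma}

\begin{proof}
The map in (1) equals $a\mapsto\sum_lt_l(u_l-v)^*a(u_l-v)$. For (2) we may assume that each $v_k$ is a midpoint of two unitaries. The average of the $N$ maps given by (1) is completely positive and sends $1$ to $1-\frac1N\sum_kv_k^*v_k$, which gives the estimate. Finally, an invertible contraction $v=u|v|$ is the midpoint of the unitaries $u(|v|\pm i(1-|v|^2)^{1/2})$.
\end{proof}

\section{General $C^*$-algebras}

We first work in a von Neumann algebra $M$, using the comparison theory of projections \cite[Chapters 6 and 8]{KR}. Write $C_M(y)$ for the weak* closed convex hull of the unitary orbit of $y\in M^d$.

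Let $q_1,\dots,q_n\in M$ be projections with sum $1$. Put $\mathcal W=C_M((q_1,\dots,q_n))\subset M^n$ and
\[
\mathcal D=\{(b_1,\dots,b_n)\in(M_+)^n:\ \text{there is }w\in\mathcal W\text{ with }b_j\le w_j\text{ for all }j\}.
\]
Both sets are convex and weak* compact.

\begin{lemma}\label{dominated}
Let $b_1,\dots,b_n\in M_+$ with $\sum_jb_j\le1$. Suppose that, for each $j$, either the support of $b_j$ is subequivalent to $q_j$, or $q_j$ is properly infinite with central support $1$. Then $(b_1,\dots,b_n)\in\mathcal D$.
\end{lemma}

\begin{proof}
By the Russo--Dye theorem \cite{RD}, a contraction $v$ is a norm limit of convex combinations of unitaries. So $(v^*q_jv)_j\in\mathcal D$, by \ref{contractions}(1). Suppose that the first alternative holds for all $j$. Choose partial isometries $s_j$ with $s_j^*s_j$ the support of $b_j$ and $s_js_j^*\le q_j$. Then $v=\sum_js_jb_j^{1/2}$ satisfies $v^*v=\sum_jb_j\le1$ and $v^*q_jv=b_j$, as required.

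In general, let $e$ run through the directed set of countably decomposable projections, which increases to $1$. Every such $e$ is subequivalent to every properly infinite projection with central support $1$ \cite[6.3.4]{KR}. For the indices $j$ satisfying the second alternative, replace $b_j$ by $b_j^{1/2}eb_j^{1/2}$, whose support is subequivalent to $e$. The new tuples lie in $\mathcal D$ and converge weak* to $(b_j)_j$.
\end{proof}

\begin{lemma}\label{finite}
Let $F$ be a finite von Neumann algebra with centre-valued trace $E$. Let $(p_i)$ and $(q_j)$ be two finite families, each consisting of mutually orthogonal nonzero projections in $F$. Assume that $F$ is of type {\rm II}$_1$, or that $F$ is of type {\rm I}$_k$ and all $E(p_i)$, $E(q_j)$ are scalars. Let $c_{ij}\ge0$ be rational numbers with
\[
\sum_jc_{ij}\le1\quad\text{and}\quad\sum_ic_{ij}E(p_i)\le E(q_j).
\]
Then $(\sum_ic_{ij}p_i)_j$ is a convex combination of tuples $(e_j)_j$ of mutually orthogonal projections such that $e_j\le\sum_ip_i$, $e_j\precsim q_j$, and $e_j$ commutes with every $p_i$.
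\end{lemma}

\begin{proof}
In type II$_1$, let $L$ be a common denominator of the $c_{ij}$. Split $p_i$ into $L$ equivalent projections $p_{i,l}$, $l\in\Z/L\Z$. For each $i$ choose disjoint sets $S_{ij}\subset\Z/L\Z$ with $|S_{ij}|=Lc_{ij}$. For $t\in\Z/L\Z$ put $e_j=\sum_i\sum_{l\in S_{ij}}p_{i,l+t}$. Then $E(e_j)\le E(q_j)$, so $e_j\precsim q_j$. The average over $t$ is the given tuple.

In type I$_k$, split $p_i$ into $kE(p_i)$ projections of centre-valued trace $1/k$, and put $l_j=kE(q_j)$. Form a matrix with one row for each of these small projections, and with $l_j$ columns labelled $j$ for each $j$. In a row belonging to $p_i$ and a column labelled $j$, enter $c_{ij}/l_j$. All row sums and column sums are at most $1$. By the substochastic form of Birkhoff's theorem \cite[Chapter 2]{MOA}, the matrix is a convex combination of partial permutation matrices. For each of these, let $e_j$ be the sum of the small projections matched to columns labelled $j$. Then $E(e_j)\le l_j/k=E(q_j)$, and the same convex combination of the $e_j$ is $\sum_ic_{ij}p_i$.
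\end{proof}

\begin{proposition}\label{vN}
Let $x,y$ be normal tuples with finite spectra in a von Neumann algebra $M$, and suppose that $x\prec_ry$. For every $\ep>0$ there is $z\in C_M(y)$ with $\|x-z\|\le r+\ep$.
\end{proposition}

\begin{proof}
Call a central projection $c$ \emph{good} if the conclusion holds for $xc$ and $yc$ in $Mc$. An orthogonal sum of good projections is good. For finite sums this holds because the convex hull of a product of sets is the product of their convex hulls. For infinite sums, use $y$ itself on all but finitely many summands and take a weak* limit. By Zorn's lemma it suffices to find a nonzero good projection under each nonzero central projection. The hypothesis passes to central summands, so we may replace $M$ by a nonzero central summand finitely many times.

Fix $\eta>0$ with $6\eta\|y\|\le\ep$. Write $x=\sum_i\lam_ip_i$ and $y=\sum_j\xi_jq_j$ in terms of spectral projections. After passing to a summand and discarding zero terms, each $p_i$ and each $q_j$ has central support $1$ and is either finite or properly infinite. Let $e$ be the supremum of those which are finite. It is a finite projection.

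If $e=0$, put $\tau=\tau_\infty$. Otherwise $e$ has central support $1$, so the centre of $F=eMe$ is identified with that of $M$. Passing to a further summand, we may assume that $F$, the finite $p_i$ and the finite $q_j$ satisfy the assumption on types in \ref{finite}. We may also assume that for each finite projection $p$ among the $p_i,q_j$ there is a scalar $t_p>0$ with $t_pe\le E(p)\le(1+\eta)t_pe$. Take a normal tracial state $\tau_0$ of $F$. Extend it to a normal trace on $M$ by $\tau(a)=\sum_\gamma\tau_0(w_\gamma^*aw_\gamma)$, where the $w_\gamma$ are partial isometries with $w_\gamma^*w_\gamma\le e$ and $\sum_\gamma w_\gamma w_\gamma^*=1$. As $\tau_0=\tau_0\circ E$, the finite projections $p$ in our list satisfy
\begin{equation}\label{almostscalar}
(1+\eta)^{-1}\tau(p)e\le E(p)\le(1+\eta)\tau(p)e.
\end{equation}
A properly infinite $p$ in the list satisfies $e\precsim p$, so $0<\tau(p)=2\tau(p)$.

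In both cases, $\alpha_i=\tau(p_i)$ and $\beta_j=\tau(q_j)$ are positive, and are infinite exactly for the properly infinite projections. Since $x\prec_ry$, Lemma \ref{transport} applies and gives vectors $a_i\in\Delta_n$. Let $J=\{j:\beta_j<\infty\}$. Note that $a_{ij}=0$ if $j\in J$ and $p_i$ is infinite. Choose rational $c_{ij}$ with
\[
0\le c_{ij}\le(1+\eta)^{-2}a_{ij},\qquad\sum_jc_{ij}\ge1-3\eta,
\]
and put $b_j=\sum_ic_{ij}p_i$. We claim that $(b_j)_j\in\mathcal D$.

For $j\in J$, \eqref{almostscalar} and $\sum_i\alpha_ia_{ij}\le\beta_j$ give $\sum_{p_i\text{ finite}}c_{ij}E(p_i)\le E(q_j)$. By \ref{finite}, $(b_j)_{j\in J}$ is a convex combination of tuples $(e_j)_{j\in J}$ of orthogonal projections which commute with all the $p_i$ and satisfy $e_j\precsim q_j$. (If $J$ is empty, this step is vacuous.) Put $\sigma_i=\sum_{j\in J}c_{ij}<1$, and complete each of these tuples by setting
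\[
e_j=\sum_i\frac{c_{ij}}{1-\sigma_i}\,p_i\Big(1-\sum_{l\in J}e_l\Big)\qquad(j\notin J).
\]
The completed tuple consists of positive elements with sum at most $1$, so it lies in $\mathcal D$ by \ref{dominated}. Our convex combination sends $p_i(1-\sum_{l\in J}e_l)$ to $(1-\sigma_i)p_i$. Hence it sends $e_j$ to $b_j$ for $j\notin J$ as well. This proves the claim.

Choose $w\in\mathcal W$ with $w_j\ge b_j$ for all $j$, and put $z=\sum_j\xi_jw_j\in C_M(y)$. Put $b_j'=\sum_ia_{ij}p_i\ge b_j$. Then
\[
\sum_j(w_j-b_j)=\sum_j(b_j'-b_j)=1-\sum_jb_j\le3\eta.
\]
So $\|z-\sum_j\xi_jb_j'\|\le6\eta\|y\|\le\ep$. Finally, $\sum_j\xi_jb_j'=\sum_i(a_i\cdot\xi)p_i$ is within $r$ of $x$.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a unital $C^*$-algebra and let $x,y\in A^d$ be normal tuples. Then
\[
\dist(x,\conv(\uu(y)))=\min\{r\ge0:\ x\prec_ry\}.
\]
\end{theorem}

\begin{proof}
If $r>D(x,y)$, there is a convex combination $\Phi$ of inner automorphisms with $\|\Phi(y)-x\|\le r$. As $\Phi$ preserves every trace, \ref{jensen} gives $x\prec_ry$. By lower semicontinuity this remains true for $r=D(x,y)$.

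Conversely, suppose that $x\prec_ry$, and let $\dt>0$. In $M=A^{**}$, Borel functional calculus gives normal tuples $x',y'$ with finite spectra within $\dt$ of $x,y$. By \ref{perturb}, $x'\prec_{r+2\dt}y'$ in $M$. By \ref{vN} there is $z\in C_M(y')$ with $\|x-z\|\le r+4\dt$. Let $\varphi$ be a functional of norm one on $A^d$, regarded as a normal functional on $M^d$. Then
\[
\re\varphi(x)\le\re\varphi(z)+r+4\dt\le\sup_{u\in U(M)}\re\varphi(u^*yu)+r+5\dt.
\]
By Kaplansky's theorem $U(A)$ is strong* dense in $U(M)$, so the supremum may be taken over $U(A)$. The Hahn--Banach theorem now gives $D(x,y)\le r+5\dt$.
\end{proof}

\begin{corollary}\label{equiv}
For normal tuples $x,y$ in a unital $C^*$-algebra $A$, the following are equivalent:

{\rm(1)} $x\in\hull{y}$;

{\rm(2)} there are unital completely positive maps $\Phi_n:A\to A$ with $\Phi_n(y)\to x$ and $\tau\circ\Phi_n=\tau$ for all $\tau\in\widetilde T(A)$;

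{\rm(3)} there are unital positive maps $\Phi_n:C^*(1,y)\to A$ with $\Phi_n(y)\to x$ and $\liminf_n\tau(\Phi_n(a))\le\tau(a)$ for all $\tau\in\widetilde T(A)$ and $a\in C^*(1,y)_+$;

{\rm(4)} $\tau(f(x))\le\tau(f(y))$ for all $\tau\in\widetilde T(A)$ and $f\in\cf$.
\end{corollary}

\begin{proof}
Convex combinations of inner automorphisms show that (1) implies (2), and (2) clearly implies (3). Assume (3), and put $r_n=\|\Phi_n(y)-x\|$. Then $f_{r_n}(x)\to f(x)$ in norm, so by \ref{jensen},
\[
\tau(f(x))\le\liminf_n\tau(f_{r_n}(x))\le\liminf_n\tau(\Phi_n(f(y)))\le\tau(f(y)).
\]
Finally, (4) implies (1) by \ref{main}.
\end{proof}

\section{Simple $C^*$-algebras}

The next theorem contains Theorem 4.5 and Corollary 4.6 of \cite{HL}. It also shows that the small boundary hypothesis in \cite[Theorem 5.7]{HL} is unnecessary.

\begin{theorem}\label{simple}
Let $A$ be a unital simple $C^*$-algebra and let $x,y$ be normal tuples. The following are equivalent:

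{\rm(1)} $x\in\hull{y}$;

{\rm(2)} there are unital completely positive maps $\Phi_n:A\to A$ with $\Phi_n(y)\to x$ and $\tau\circ\Phi_n=\tau$ for all $\tau\in T(A)$;

{\rm(3)} there are unital positive maps $\Phi_n:C^*(1,y)\to A$ with $\Phi_n(y)\to x$ and $\tau(\Phi_n(a))\to\tau(a)$ for all $\tau\in T(A)$ and $a\in C^*(1,y)$.

\noindent If $T(A)\ne\emptyset$, they are also equivalent to each of the following:

{\rm(4)} $\int f\,d\mu_{\tau,x}\le\int f\,d\mu_{\tau,y}$ for every extremal $\tau\in T(A)$ and every convex $f:\C^d\to\R$;

{\rm(5)} for every extremal $\tau\in T(A)$ there is a probability measure $\pi$ on $\spec(x)\times\spec(y)$, with marginals $\mu_{\tau,x}$ and $\mu_{\tau,y}$, such that $\int g(s)(t-s)\,d\pi(s,t)=0$ for all $g\in C(\spec(x))$.

\noindent If $T(A)=\emptyset$, then $D(x,y)=\max_{\lam\in\spec(x)}\dist(\lam,\conv(\spec(y)))$.
\end{theorem}

\begin{proof}
Every positive map $\Phi$ satisfies $\tau_\infty(\Phi(a))\le\tau_\infty(a)$. So the equivalence of (1), (2) and (3) follows from \ref{equiv} and the description of $\widetilde T(A)$ in Section 2.

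Let $T(A)\ne\emptyset$. For convex $f$ and a large constant $c$, the function $(f+c)_+\in\cf$ agrees with $f+c$ on both spectra. Hence (1) implies (4). Assume (4). By the Krein--Milman theorem, $\tau(f(x))\le\tau(f(y))$ for all $\tau\in T(A)$ and $f\in\cf$. Tracial states of $A$ are faithful, so $f(y)=0$ implies $f(x)=0$. This is the inequality for $\tau_\infty$, and \ref{equiv} gives (1). For each $\tau$, the equivalence of the conditions in (4) and (5) is Strassen's theorem \cite{St}.

If $T(A)=\emptyset$, then $x\prec_ry$ says that $f_r$ vanishes on $\spec(x)$ whenever $f\in\cf$ vanishes on $\spec(y)$. This holds exactly when every point of $\spec(x)$ is within $r$ of $\conv(\spec(y))$, as one sees by taking $f=\dist(\cdot,\conv(\spec(y)))$. Apply \ref{main}.
\end{proof}

\begin{corollary}
Let $A$ be unital and simple with $T(A)\ne\emptyset$, and let $x,y$ be normal tuples. Then $x\in\hull{y}$ and $y\in\hull{x}$ if and only if $\mu_{\tau,x}=\mu_{\tau,y}$ for all $\tau\in T(A)$.
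\end{corollary}

\begin{proof}
Use \ref{simple} and the fact that, on a ball, every real polynomial is a difference of convex functions.
\end{proof}

\begin{remark}\label{compacts}
Tracial states do not suffice without simplicity. Let $A=\mathcal K+\C1$, where $\mathcal K$ is the algebra of compact operators on $\ell^2$. Its only tracial state is the character $\chi$. Let $y$ be the projection onto a unit vector $\zeta$ and let $x$ be a projection of rank two. The map $\Phi(a)=\langle a\zeta,\zeta\rangle x+\chi(a)(1-x)$ is unital and completely positive, preserves $\chi$, and sends $y$ to $x$. But ${\rm Tr}(x)>{\rm Tr}(y)$, so $x\notin\hull{y}$.
\end{remark}

\section{The number of unitaries}

Say that a class of unital $C^*$-algebras has \emph{uniform majorization} if for each $\ep>0$ there is $N$ with the following property: whenever $a,b$ are self-adjoint contractions in an algebra of the class and $D(a,b)=0$, we have $D_N(a,b)<\ep$. By \cite[Theorem 1.2]{NRS}, the unital $C^*$-algebras with strict comparison of positive elements by traces, simple or not, form such a class.

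\begin{proposition}\label{transfer}
Suppose that a class of unital $C^*$-algebras has uniform majorization. For each $d$ and $\ep>0$ there is $N$ such that $D_N(x,y)<\ep$ whenever $x,y$ are normal $d$-tuples of norm at most one in an algebra of the class and $D(x,y)=0$.
\end{proposition}

\begin{proof}
Otherwise there are algebras $A_n$ in the class and normal tuples $x_n,y_n$ of norm at most one with $D(x_n,y_n)=0$ and $D_{n!}(x_n,y_n)\ge\ep$. Choose convex combinations $\Phi_n$ of inner automorphisms with $\|\Phi_n(y_n)-x_n\|<1/n$. In $B=\prod A_n/\bigoplus A_n$ we obtain normal tuples $x,y$ and a unital completely positive map $\Phi$ with $\Phi(y)=x$.

Let $b\in B$ be a positive contraction, lifted to positive contractions $b_n$. Uniform majorization, applied to $\Phi_n(b_n)$ and $b_n$, shows that $\Phi(b)\in\hull{b}$ in $B$. Hence $\tau(\Phi(b))\le\tau(b)$ for all $\tau\in\widetilde T(B)$. By \ref{equiv}, $D(x,y)=0$, so $D_N(x,y)<\ep$ for some $N$. Lifting the unitaries gives $D_{n!}(x_n,y_n)\le D_N(x_n,y_n)<\ep$ for large $n$, a contradiction.
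\end{proof}

We turn to explicit bounds, and take $d=1$ from now on. Let $A$ be unital, separable, simple and infinite dimensional. For $a\in(A\otimes\mathcal K)_+$ and $\tau\in T(A)$, put $d_\tau(a)=\lim_n(\tau\otimes{\rm Tr})(a^{1/n})$. We say that $A$ has \emph{strict comparison} if $T(A)\ne\emptyset$ and $a$ is Cuntz subequivalent to $b$ whenever $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$. All quasi-traces are then traces \cite{NR}. If $A$ has strict comparison and stable rank one, the following two facts are known.

(F1) Every strictly positive continuous affine function on $T(A)$ has the form $\tau\mapsto d_\tau(g)$ with $g\in(A\otimes\mathcal K)_+$ (Thiel \cite{Th}).

(F2) If $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$, there is $v\in A\otimes\mathcal K$ with $v^*v=a$ and with $vv^*$ in the hereditary subalgebra generated by $b$ (see \cite{CEI,CES}). If $a,b\in A$, then $v\in A$.

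We also use Lazar's selection theorem \cite{La}. It says that a lower semicontinuous map from a Choquet simplex to the nonempty closed subsets of $\R^k$, with convex graph, has a continuous affine selection. We need it in the following form.

(F3) If $G\subset T(A)\times\R^k$ is open and convex and all fibres $G(\tau)$ are nonempty, there is a continuous affine map $\nu$ with $\nu(\tau)\in G(\tau)$ for all $\tau$.

Indeed, by compactness there is a closed ball $B$ about $0$ such that $G'(\tau)=\{t:t+B\subset G(\tau)\}$ is nonempty for all $\tau$. The map $G'$ has open convex graph, and Lazar's theorem applies to $\tau\mapsto\overline{G'(\tau)}\subset G(\tau)$.

The next definition is an approximate form of the property (SB) of \cite[Definition 5.2]{HL}.

\begin{definition}
A normal element $x$ is \emph{$\dt$-partitioned} if there are finitely many disjoint open subsets of $\C$, of diameter at most $\dt$, whose union has $\mu_{\tau,x}$-measure one for all $\tau\in T(A)$. Let $\mathcal N_{sb}(A)$ be the set of normal elements which, for every $\dt>0$, lie within $\dt$ of a $\dt$-partitioned normal element.
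\end{definition}

The set $\mathcal N_{sb}(A)$ is closed and invariant under unitary conjugation. It contains the normal elements with finite spectrum, and hence all self-adjoint elements if $A$ has real rank zero.

\begin{lemma}\label{key}
Let $A$ be unital, separable, simple and infinite dimensional, with stable rank one and strict comparison. If $x,y$ are $\dt$-partitioned and $x\prec_ry$, then for all $N\ge1$,
\[
D_{2N}(x,y)\le r+8\dt+6\|y\|/N.
\]
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_m$ and $V_1,\dots,V_n$ be the open sets for $x$ and $y$, omitting those which miss the spectrum. Choose $\lam_i\in U_i\cap\spec(x)$ and $\xi_j\in V_j\cap\spec(y)$. Let $x_i\in C^*(1,x)_+$ and $y_j\in C^*(1,y)_+$ be functions which are nonzero exactly on $U_i$ and $V_j$. Put $\alpha_i(\tau)=d_\tau(x_i)$ and $\beta_j(\tau)=d_\tau(y_j)$. These functions are affine, strictly positive and lower semicontinuous. As $\sum_i\alpha_i=\sum_j\beta_j=1$, they are continuous. In $A^{**}$, let $x_0$ and $y_0$ be obtained from $x$ and $y$ by replacing the identity function by $\lam_i$ on $U_i$ and by $\xi_j$ on $V_j$. Then $\|x-x_0\|\le\dt$ and $\|y-y_0\|\le\dt$.

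\emph{Step 1: a transport plan which is affine in $\tau$.} For $f\in\cf$ and $\tau\in T(A)$,
\begin{equation}\label{discrete}
\sum_i\alpha_i(\tau)f_{r+2\dt}(\lam_i)\le\tau(f_{r+\dt}(x))\le\tau(f_\dt(y))\le\sum_j\beta_j(\tau)f(\xi_j).
\end{equation}
Let $Q$ be a convex polygon lying between the closed discs about $0$ of radii $r+2\dt$ and $r+3\dt$. Let $R_i$ be the vertex set of the polytope $\{a\in\Delta_n:a\cdot\xi-\lam_i\in Q\}$, and let $R$ be the disjoint union of the $R_i$. For $\rho\in R_i$ write $\lam_\rho=\lam_i$. Each $\rho\in R$ has at most three nonzero coordinates. Otherwise it could be moved in two opposite directions while keeping $\sum_j\rho_j$ and $\rho\cdot\xi$ fixed.

Let $k_j(\rho)$ be the largest integer strictly below $N\rho_j$ if $\rho_j>0$, and $0$ otherwise. There is $\theta\in(0,1)$ such that, for all $\rho$ and $j$,
\begin{equation}\label{round}
\frac{k_j(\rho)}N\le\theta\rho_j\quad\text{and}\quad\sum_j\Big(\rho_j-\frac{k_j(\rho)}N\Big)\le\frac3N.
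\end{equation}
Choose $\eta>0$ with $m\eta<(1-\theta)\beta_j(\tau)$ for all $j$ and $\tau$.

Fix $\tau$. Apply \ref{transport} to \eqref{discrete}, and write each $a_i$ as a convex combination of $R_i$. This gives numbers $\nu_\rho\ge0$ with $\sum_{\rho\in R_i}\nu_\rho=\alpha_i(\tau)$ and $\sum_{\rho\in R}\nu_\rho\rho_j\le\beta_j(\tau)$. Multiply them by a number slightly below $1$, and then add a much smaller positive constant. We obtain a solution of
\begin{equation}\label{plan}
\nu_\rho>0,\qquad\alpha_i(\tau)-\eta<\sum_{\rho\in R_i}\nu_\rho<\alpha_i(\tau),\qquad\sum_{\rho\in R}\nu_\rho\rho_j<\beta_j(\tau).
\end{equation}
By (F3) there are continuous affine functions $\nu_\rho(\tau)$ satisfying \eqref{plan} for all $\tau$.

\emph{Step 2: cutting up $x$.} By (F1) there are positive elements of $A\otimes\mathcal K$ with rank functions $\nu_\rho/N$. For each $i$, apply (F2) to $x_i$ and the direct sum of $N$ copies of each of these elements with $\rho\in R_i$. We obtain mutually orthogonal positive elements $g_{\rho,l}$, for $\rho\in R$ and $l\in\Z/N\Z$, such that
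\[
g_{\rho,l}\in\overline{x_iAx_i}\quad(\rho\in R_i),\qquad d_\tau(g_{\rho,l})=\nu_\rho(\tau)/N.
\]
Their sum $g$ satisfies $d_\tau(g)>1-m\eta$. Let $\psi_\ep$ be $0$ on $[0,\ep/2]$, $1$ on $[\ep,\infty)$, and linear in between. Since $\tau(\psi_\ep(g))$ increases to $d_\tau(g)$ as $\ep\to0$, compactness gives $\ep>0$ with $\tau(\psi_{2\ep}(g))>1-m\eta$ for all $\tau$. Put
\[
c_{\rho,l}=\psi_\ep(g_{\rho,l}),\qquad h=1-\sum_{\rho,l}c_{\rho,l}=1-\psi_\ep(g).
\]
As $h\psi_{2\ep}(g)=0$, we have $d_\tau(h)<m\eta$. Also $x_0c_{\rho,l}=c_{\rho,l}x_0=\lam_\rho c_{\rho,l}$, so $x_0=\sum\lam_\rho c_{\rho,l}+h^{1/2}x_0h^{1/2}$. Hence
\begin{equation}\label{cutx}
\Big\|x-\sum_{\rho,l}\lam_\rho c_{\rho,l}-h^{1/2}xh^{1/2}\Big\|\le2\dt.
\end{equation}

Because tracial states are faithful, each $t\in\spec(x)$ lies in some $\overline{U_i}$. So $t$ is within $r+4\dt$ of $\rho\cdot\xi$ for some $\rho\in R$. A partition of unity gives a continuous map $\gamma:\spec(x)\to\Delta_n$ with $|\gamma(t)\cdot\xi-t|\le r+5\dt$. Put
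\[
h_j=h^{1/2}\gamma_j(x)h^{1/2},\qquad b_j=\sum_{\rho,l}\rho_jc_{\rho,l}+h_j.
\]
Then $\sum_jb_j=1$. The element $\sum(\rho\cdot\xi-\lam_\rho)c_{\rho,l}+h^{1/2}(\gamma(x)\cdot\xi-x)h^{1/2}$ has norm at most $r+5\dt$, by (9) of Section 2. Together with \eqref{cutx} this gives
\begin{equation}\label{target}
\Big\|x-\sum_j\xi_jb_j\Big\|\le r+7\dt.
\end{equation}

\emph{Step 3: the contractions.} For each $\rho$ choose disjoint sets $S_j(\rho)\subset\Z/N\Z$ with $|S_j(\rho)|=k_j(\rho)$. For $t\in\Z/N\Z$ put
\[
b_{j,t}=\sum_\rho\sum_{l\in S_j(\rho)}c_{\rho,l+t}+h_j.
\]
Then $\sum_jb_{j,t}\le1$. By \eqref{round} and \eqref{plan},
\[
d_\tau(b_{j,t})\le\sum_\rho\frac{k_j(\rho)}N\nu_\rho(\tau)+m\eta\le\theta\beta_j(\tau)+m\eta<d_\tau(y_j).
\]
By (F2) there are $v_{j,t}\in A$ with $v_{j,t}^*v_{j,t}=b_{j,t}$ and $v_{j,t}v_{j,t}^*\in\overline{y_jAy_j}$. The $y_j$ are orthogonal, so $v_t=\sum_jv_{j,t}$ satisfies
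\[
v_t^*v_t=\sum_jb_{j,t}\le1,\qquad v_t^*y_0v_t=\sum_j\xi_jb_{j,t}.
\]
Put $\bar b_j=\frac1N\sum_tb_{j,t}=\sum_{\rho,l}\frac{k_j(\rho)}Nc_{\rho,l}+h_j$. By \eqref{round}, $\bar b_j\le b_j$ and
\[
1-\frac1N\sum_tv_t^*v_t=\sum_j(b_j-\bar b_j)\le\frac3N.
\]
With \eqref{target}, it follows that $\|x-\frac1N\sum_tv_t^*yv_t\|\le r+8\dt+3\|y\|/N$. Now apply \ref{contractions}(2).
\end{proof}

\begin{theorem}\label{rate}
Let $A$ be a unital separable simple infinite dimensional $C^*$-algebra and let $x,y\in A$ be normal. Suppose either that $A$ is purely infinite, or that $A$ has stable rank one and strict comparison and $x,y\in\mathcal N_{sb}(A)$. Then
\begin{equation}\label{bound}
D_N(x,y)\le D(x,y)+14\|y\|/N\quad\text{for all }N\ge1.
\end{equation}
\end{theorem}

\begin{proof}
Put $r=D(x,y)$. It suffices to show that $D_{2N}(x,y)\le r+6\|y\|/N$ for all $N$. Indeed, $\|x-y\|\le r+2\|y\|$, and
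\[
(2N+1)D_{2N+1}(x,y)\le2N\,D_{2N}(x,y)+\|x-y\|,
\]
which then gives \eqref{bound} for odd indices too.

In the case of stable rank one, $x\prec_ry$ by \ref{main}. Choose $\dt$-partitioned $x',y'$ within $\dt$ of $x,y$. Apply \ref{perturb} and \ref{key}, and let $\dt\to0$.

Suppose that $A$ is purely infinite, and let $\dt>0$. Choose a $\dt$-dense set $\{\xi_1,\dots,\xi_n\}$ in $\spec(y)$. Choose orthogonal nonzero $y_j\in C^*(1,y)_+$ supported within $\dt$ of $\xi_j$, and isometries $s_j$ with $s_js_j^*\in\overline{y_jAy_j}$. By the last statement of \ref{simple} and a partition of unity, there is a continuous $\gamma:\spec(x)\to\Delta_n$ with $|\gamma(t)\cdot\xi-t|\le r+2\dt$. Then $v=\sum_js_j\gamma_j(x)^{1/2}$ is an isometry, and $z=v^*yv$ satisfies $\|x-z\|\le r+3\dt$.

Take mutually orthogonal nonzero projections $e_1,\dots,e_N$ with sum $e$, and put $v_k=v(1-e_k)$. The nonzero projections $e_k$ and $1-v_kv_k^*$ have the same class in $K_0(A)$. So there is a partial isometry $w_k$ from the first to the second \cite{Cu}, and $v_k$ is the midpoint of the unitaries $v_k\pm w_k$. We have
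\[
\frac1N\sum_kv_k^*yv_k=z-\frac1N\Big(ez+ze-\sum_ke_kze_k\Big),\qquad1-\frac1N\sum_kv_k^*v_k=\frac eN.
\]
By \ref{contractions}(2), $D_{2N}(x,y)\le r+3\dt+4\|y\|/N$. Let $\dt\to0$.
\end{proof}

\begin{corollary}\label{classes}
Let $A$ be a unital separable simple infinite dimensional $C^*$-algebra satisfying one of the following:

{\rm(1)} $A$ has tracial rank zero;

{\rm(2)} $A$ is exact and $A\cong A\otimes\mathcal Z$, where $\mathcal Z$ is the Jiang--Su algebra;

{\rm(3)} $A$ has stable rank one, strict comparison and countably many extremal tracial states.

\noindent Then \eqref{bound} holds for all normal $x,y\in A$. For each such $A$ and each $N$, it becomes false if $14$ is replaced by a number less than $1$.
\end{corollary}

\begin{proof}
In case (1), $A$ has stable rank one and strict comparison \cite[Chapter 3]{Lin}. In case (2), $A$ either is purely infinite or has these two properties \cite{Ro}. So we may assume that $A$ has them, and must show that every normal element lies in $\mathcal N_{sb}(A)$. Note that $x$ is $\dt$-partitioned if the union $\Gamma$ of the lines of a square grid of mesh $\dt/2$ is null for all $\mu_{\tau,x}$.

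(1) Fix such a $\Gamma$. For $\eta>0$ let $G_\eta$ be the set of normal $x$ with $\mu_{\tau,x}(\Gamma)<\eta$ for all $\tau$. If $x\in G_\eta$, compactness of $T(A)$ gives a continuous function $g\ge1_\Gamma$ with $\max_\tau\tau(g(x))<\eta$. Hence $G_\eta$ is open in the complete metric space of normal elements. By \cite[Lemma 4.2]{HL}, every normal element can be approximated by sums $x'+x''$, where $x'$ is normal in a finite dimensional subalgebra with unit $p$, $x''$ is normal in $(1-p)A(1-p)$, and $\tau(1-p)<\eta$ for all $\tau$. Moving the eigenvalues of $x'$ off $\Gamma$ shows that $G_\eta$ is dense. By Baire's theorem, $\bigcap_nG_{1/n}$ is dense.

(2) There is an isomorphism $A\to A\otimes\mathcal Z$ approximately unitarily equivalent to $a\mapsto a\otimes1$ \cite{TW}. So it suffices to treat $x\otimes1\in A\otimes\mathcal Z$ with $x$ normal. Choose a self-adjoint $k\in\mathcal Z$ whose distribution under the unique tracial state is Lebesgue measure on $[0,1]$ \cite{Ro}. For $s>0$, the element $x\otimes1+s(1+i)(1\otimes k)$ is normal. Every tracial state of $A\otimes\mathcal Z$ is a product state. So the distributions of the real and imaginary parts of this element are convolutions with an atomless measure, and all horizontal and vertical lines are null. Let $s\to0$.

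(3) We argue as in \cite[Lemma 5.4]{HL}. Only countably many horizontal or vertical lines have positive measure for some extremal tracial state, so a suitable translate of the grid contains none of them. By Choquet's theorem it is null for every tracial state.

For the last assertion, let $0<\ep<1$. There is $a\in A_+$ with $\|a\|=1$, $0\in\spec(a)$ and $\tau(a)\le\ep$ for all $\tau\in T(A)$. In the purely infinite case take a nontrivial projection. Otherwise use (F1) and (F2) to obtain $d_\tau(a)=\ep$. For $f\in\cf$ and $\tau\in T(A)$ we have $f_\ep(0)\le f(\tau(a))\le\tau(f(a))$, and $f(a)=0$ implies $f(0)=0$. Thus $0\prec_\ep a$, and $D(0,a)\le\ep$ by \ref{main}. On the other hand, $\frac1N\sum_ku_k^*au_k\ge\frac1Nu_1^*au_1$, so $D_N(0,a)\ge1/N$.
\end{proof}

\section{Elements which are not normal}

Kennedy and Skoufranis \cite{KS} showed that, for noncommuting tuples of matrices, unital trace preserving completely positive maps can do more than convex combinations of inner automorphisms. The example below shows that this already happens when one of the two elements is normal, and that it persists in infinite dimensions. It is built from the trine measurement of quantum information theory. Taking $B$ to be a UHF algebra gives an example of tracial rank zero.

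\begin{proposition}\label{nonnormal}
Let $B$ be a unital $C^*$-algebra with a tracial state, and let $A=M_2\otimes M_3\otimes B$. With $\omega=e^{2\pi i/3}$, put $s=e_{21}\otimes1\otimes1$ and $w=1\otimes{\rm diag}(1,\omega,\omega^2)\otimes1$. There are unital completely positive maps $\Phi,\Psi:A\to A$, preserving all traces, with $\Phi(w)=s$ and $\Psi(s)=w/2$. However, $s\notin\hull{w}$ and $w/2\notin\hull{s}$.
\end{proposition}

\begin{proof}
In $M_2\otimes M_3$, with normalized trace $\tr$, let $q_j$ be the spectral projection of $w$ at $\omega^j$, and let
\[
p_j=\frac12\begin{pmatrix}1&\omega^j\\\omega^{-j}&1\end{pmatrix}\otimes1\qquad(j=0,1,2).
\]
Then $\tr(q_j)=1/3$, $\tr(p_j)=1/2$ and $\sum_jp_j=3/2$. So the maps
\[
a\mapsto2\sum_j\tr(aq_j)p_j\quad\text{and}\quad a\mapsto2\sum_j\tr(ap_j)q_j
\]
are unital, completely positive and trace preserving. Let $\Phi$ and $\Psi$ be their tensor products with ${\rm id}_B$. Since $\sum_j\omega^jp_j=\frac32s$ and $\tr(sp_j)=\omega^j/4$, we have $\Phi(w)=s$ and $\Psi(s)=w/2$.

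Let $\tau\in T(A)$, with associated seminorm $\|\cdot\|_2$, and let $W$ be a unitary with $W^3=1$. Put $e=s^*s$, $h=2e-1$ and $\kappa=\|We-s\|_2$. Then $\kappa^2=1-2\re\tau(s^*W)$. As $ss^*=1-e$, we have $\|WeW^*-(1-e)\|_2\le2\kappa$, so $\|WhW^*+h\|_2\le4\kappa$. Using this three times,
\[
2=\|W^3hW^{-3}+h\|_2\le12\kappa.
\]
Therefore $\re\tau(s^*W)\le\frac12-\frac1{72}$. Apply this to the unitary conjugates of $w$. It follows that $\re\tau(s^*\,\cdot\,)$ is at most $\frac12-\frac1{72}$ on $\hull{w}$, and that $\re\tau(w^*\,\cdot\,)$ has the same bound on $\hull{s}$. But $\tau(s^*s)=\tau(w^*w/2)=\frac12$.
\end{proof}

\end{document}
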